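# Convergence of minus-regularized light-front perturbation theory: the Yukawa model at all loop orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Light-front time-ordered diagrams are singular at large transverse and at small longitudinal momenta. In the Yukawa model, minus regularization is known to remove both kinds of singularity from the one-loop self energies. We prove a convergence theorem for any number of loops. With self-energy insertions evaluated first, a forest formula that keeps all plus momenta fixed makes every diagram finite without a regulator. The integral over the plus momenta converges absolutely, and the region where one of them is below $\varepsilon$ contributes at most a positive power of $\varepsilon$. Forced instantaneous loops and zero modes drop out, and the result is the covariant BPHZ amplitude.

## I. Introduction

A Hamiltonian description of bound states is particularly attractive on the light front (LF), where $x^+=(x^0+x^3)/\sqrt2$ serves as time [1]. The rules of LF perturbation theory follow formally from Feynman diagrams by integration over the energies $k^-$ [2,3]. This integration can miss terms concentrated at $k^+=0$, called zero modes, and it leaves integrals more divergent than the covariant ones. Burkardt and Langnau [4] found that noncovariant counterterms are then needed.

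Ligterink and Bakker [5] established equivalence for convergent diagrams and proposed minus regularization for divergent ones. Schoonderwoerd and Bakker [6] showed that this method removes the forced instantaneous loops (FILs), in which at most one line propagates, from the two one-loop self energies of the Yukawa model. Their sequel [7] checks the two triangles numerically and leaves out the fermion box. The cancellation of transverse divergences in the two-boson exchange box was studied in Ref. [8].

The closest all-order result is that of Paston and Franke [9]. They compare the two formalisms using a transverse regulator and a cutoff on $|k^+|$, and find the form of the counterterms that compensate for the difference.

We prove that neither regulator is needed. Explicit subtractions give convergent LF integrals at every order, with the covariant value. To our knowledge this LF counterpart of the Bogoliubov–Parasiuk–Hepp–Zimmermann (BPHZ) theorem [10] has not been obtained before. Its main new ingredient is an estimate that controls small plus momenta and nested transverse divergences together.

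Several tools are borrowed. Counting transverse and longitudinal dimensions separately is standard [11]. The subtraction point is that of Ref. [7]. The slicing of propagators and the classification of forests come from Ref. [12]. The relation between Schwinger parameters and plus momenta is classical [3,13].

### A. Good and bad ends

The model is
$$
\mathcal L=\bar\psi(i\partial_\mu\gamma^\mu-m)\psi+\tfrac12(\partial\phi)^2-\tfrac12\mu^2\phi^2+g\bar\psi\psi\phi-\lambda\phi^4, \tag{1}
$$
with $m,\mu>0$. The case $\lambda=0$ is allowed. We drop couplings and overall constants. We write $k^2=2k^+k^--k^{\perp2}$ and integrate along $k^-=i\omega$.

The projectors $P_\pm=\frac12\gamma^\mp\gamma^\pm$ select the good (g) and bad (b) components of $\psi$. They split the fermion numerator as
$$
k_\mu\gamma^\mu+m=\underbrace{k^+\gamma^-}_{\rm gg}+\underbrace{(m-k^\perp\gamma^\perp)(P_++P_-)}_{\rm gb}+\underbrace{k^-\gamma^+}_{\rm bb}. \tag{2}
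$$
We expand every fermion line in this way, project the external legs, and treat each term separately. A gb line carries either a factor $k^\perp$ or a factor $m$. In the second case we call it a *mass line*. Every Yukawa vertex joins one good and one bad end.

We give *twist* 1 to a boson end or a good end, and twist 2 to a bad end. Every vertex then has twist 4. The *legs* of a subgraph $\gamma$ are the line ends at its vertices that do not belong to lines of $\gamma$. Let $t(\gamma)$ be their total twist, and put
$$
d(\gamma)=4-t(\gamma).
$$
The cases with $d\ge0$ are listed in App. A.

### B. Self-energy insertions

As in the covariant theory [14], tadpole parts are cancelled by their subtractions and are omitted, and self-energy insertions are renormalized first. We also *integrate* each insertion first. Section II explains why.

A one-particle irreducible (1PI) diagram then becomes a *skeleton* $G$ with dressed lines. In a skeleton no line starts and ends at the same vertex, and every nonempty proper set of vertices has at least three legs. Each line is one of the numerators above times
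$$
\int_0^\infty d\alpha\,w(\alpha)e^{\alpha k^2},\qquad |(\alpha\partial_\alpha)^nw|\le C_{n,\eta}\,\alpha^{-\eta}e^{-m_0^2\alpha}. \tag{3}
$$
The bound holds for some $m_0>0$, all $n$, and all $\eta>0$. Free lines have this form. So do lines dressed with covariant renormalized self energies (App. C).

A subgraph is *full* if it contains all lines joining its vertices. A subgraph of a skeleton with $d\ge0$ is full, except possibly when $G$ is a self energy and the subgraph is $G$ with one line removed.

### C. Minus regularization

Let $I$ be the Feynman integrand. Following Zimmermann, write the momentum flow in $\gamma$ as a circulation plus the current that the leg momenta would drive through unit resistances. In this current make the replacement
$$
(p^+,p^\perp,p^-)\to(p^+,\rho_\gamma p^\perp,\rho_\gamma^2p^-). \tag{4}
$$
The operator $T_\gamma$ takes the Taylor polynomial of degree $d(\gamma)$ about $\rho_\gamma=0$ and evaluates it at $\rho_\gamma=1$. It is zero if $d(\gamma)<0$.

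A *forest* $\mathcal F$ consists of $G$ and of 1PI subgraphs with $d\ge0$, any two of which are nested or have no common vertex. The minus-regularized integrand is
$$
RI=\sum_{\mathcal F}(1-T_G)\prod_{\gamma\in\mathcal F\setminus G}(-T_\gamma)\,I, \tag{5}
$$
where inner operators act first. All terms have the same plus momenta.

### D. Convergence and equivalence for the Yukawa model

Orient each line along its plus momentum. We call the flow *acyclic* if there is no directed loop. This is the spectrum condition.

**Theorem.** *Let $G$ be a skeleton with $L$ loops, at least two legs, and lines of the form (3). Let the external $q^+$ and $q^\perp$ be real and the $q^-$ imaginary. Suppose that no nonempty proper subset of the $q^+$ sums to zero.*

*(a) If all $k_e^+\ne0$, then $RI$ is absolutely integrable over the minus and transverse loop momenta. Its integral $F(k^+)$ vanishes unless the flow is acyclic. It is given by the subtracted LF time-ordered diagrams, without FILs.*

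*(b) $F$ is absolutely integrable. There are constants $C,\delta>0$ such that*
$$
\int_{\min_e|k_e^+|<\varepsilon}d^Lk^+\,|F(k^+)|\le C\varepsilon^\delta. \tag{6}
$$

*(c) After summation over the terms of (2), $\int d^Lk^+F$ is the covariant BPHZ amplitude, subtracted at zero momentum.*

An insertion is needed only at momenta covered by the theorem. Induction on the number of loops therefore gives equivalence for **every 1PI diagram**, using LF integrals alone.

The proof has three parts.

- *Transverse divergences* (Sec. III). At fixed plus momenta, the subtractions suppress short LF times.
- *Longitudinal divergences* (Sec. IV). A second estimate suppresses small plus momenta, whatever the times are.
- *Equivalence* (Sec. V). The covariant amplitude contains no further term concentrated at $k^+=0$.

## II. Example: the fermion self energy

Put $x=k^+/q^+$, $M^2=(1-x)m^2+x\mu^2$ and $\Delta=M^2-x(1-x)q^2$. The propagating diagram of Ref. [6] can be written as
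$$
\pi\int_0^1dx\int d^2k^\perp\left[\frac{xq_\mu\gamma^\mu+m}{k^{\perp2}+\Delta}+\frac{\gamma^+}{2q^+}\left(\frac1x-\frac{\partial_x\Delta}{k^{\perp2}+\Delta}\right)\right].
$$
The FIL and the term $1/x$ do not depend on $q^-$ or $q^\perp$, so $1-T_G$ removes both. What remains is
$$
-\pi^2\int_0^1dx\left[(xq_\mu\gamma^\mu+m)\log\frac{\Delta}{M^2}-\frac{\gamma^+}{2q^+}\partial_xh\right],\qquad h=\Delta\log\frac\Delta{M^2}-\Delta+M^2. \tag{7}
$$
Since $h$ vanishes at $x=0$ and $x=1$, we recover the covariant result of Ref. [6].

At fixed $x$, however, Eq. (7) has a pole at $q^+=0$. Its residue is not a polynomial in $q^\perp$, so no Taylor subtraction of the self energy removes it. Inside a larger diagram $q^+$ is an integration variable. This is why insertions are integrated first. The theorem shows that no other ordering of the plus integrations is needed.

## III. Transverse divergences

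### A. Slices

The variable conjugate to $k^-$ in (3) is the LF time $2\alpha k^+$ spanned by the line. Choose $\chi\in C_c^\infty(\frac12,2)$ with $\sum_{a\in\mathbb Z}\chi(2^a\tau)=1$ for $\tau>0$. Insert $\chi(2^{a_e}\cdot2\alpha|k_e^+|)$ in each line, and call the resulting integrand $I_a$.

Define $b_e$ by $2^{-b_e-1}<|k_e^+|\le2^{-b_e}$. After a boost we may assume $b_e\ge0$. Each line now has three scales:
$$
\tau_e=2^{-a_e},\qquad\kappa_e=2^{-b_e},\qquad\alpha_e=\tau_e/\kappa_e=2^{-c_e}.
$$
For external lines all three are set to 1.

Rescaling $\alpha$ in (3) shows that a sliced line equals
$$
N_e\,\alpha_e\,\Phi_e(\xi_e),\qquad\xi_e=(\tau_e\omega_e,\ \alpha_e^{1/2}k_e^\perp), \tag{8}
$$
with an extra factor $\alpha_e^{1/2}$ for a mass line. Here $N_e=1,\ \kappa_e,\ \alpha_e^{-1/2},\ \tau_e^{-1}$ for boson, gg, gb and bb lines, respectively. The Schwartz seminorms of $\Phi_e$ are $O(\alpha_e^{-\eta})$ for small $\alpha_e$ and decay exponentially for large $\alpha_e$.

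Let $\nu=\max(0,-\min_ec_e)$. The exponential decay absorbs every power of $2^\nu$ and makes the sum over $\nu$ converge. We may therefore add $\nu$ to all $a_e$ and $c_e$, and assume
$$
\tau_e\le\alpha_e\le1 .
$$
In Secs. III and IV we suppress the decaying factor in $\nu$, and $X\lesssim Y$ means $X\le C_\eta2^{\eta a_{\max}}Y$ for every $\eta>0$.

### B. Power counting

In these two sections forests may contain any connected subgraphs with $d\ge0$. This leaves (5) unchanged (App. B).

The *children* of $\gamma\in\mathcal F$ are the maximal members properly inside it, and $\gamma$ is their *parent*. Contracting the children gives the *reduced graph* $\gamma/\mathcal F$. Its lines are the *own lines* of $\gamma$. Every vertex of a reduced graph has at least three legs and twist at most 4, and hence at most one bad leg.

Let $x_e=2^{-y_e}$ stand for either $\tau_e$ or $\alpha_e$. At *level* $s>0$, keep the lines of $\gamma/\mathcal F$ with $y_e>s$. The connected components formed by these lines, with the children restored, are the *$x$-clusters*. A cluster is *proper* if it differs from $\gamma$. Let $\mathcal F^x$ consist of $\mathcal F$ and all proper clusters. For $\gamma\in\mathcal F^x$ define
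$$
r_\gamma=\frac{\max\{x_e:\ e\text{ an own line of }\gamma\}}{\min\{x_f:\ f\text{ an own line of the parent that touches }\gamma\}} .
$$
Here a cluster is treated as if it had been added to $\mathcal F$, and the denominator is 1 for $G$. A proper cluster exists on an interval of levels of length $\log_2(1/r_\gamma)$, and so does $G$.

Let $x_T$ be the minimum of $\prod_{e\in T}x_e$, where $T$ consists of one spanning tree in each reduced graph. Adding proper clusters to $\mathcal F$ changes neither $\mathcal F^x$, nor the $r_\gamma$, nor $x_T$. Finally let $t_e$ be the total twist of the two ends of $e$.

**Lemma 1.**
$$
W_{\mathcal F}(x):=x_T^2\prod_ex_e^{-t_e/2}=\prod_{\gamma\in\mathcal F^x}r_\gamma^{-d(\gamma)/2}. \tag{9}
$$

*Proof.* A minimal tree spans every cluster. Hence $-\log_2W$ is the integral over $s$ of
$$
\sum_C\Big[2(|C|-1)-\tfrac12\sum_{e\in C}t_e\Big],
$$
where $C$ runs over the clusters at level $s$, and vertices and lines are counted in the reduced graph. If $C$ has $n_3$ vertices of twist 3, then $\sum t_e=4|C|-n_3-t(C)$. The bracket therefore equals $[n_3-d(C)]/2$. The terms $d(C)$ give the factors for proper clusters and the numerators of $r_\gamma$ for members. The terms $n_3$ give the denominators for members. ∎

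### C. Taylor operators

Introduce the parameters (4) for all members of $\mathcal F$, and put
$$
Z_{\mathcal F}=\tau_T\,\alpha_T\prod_eN_e/\tau_e .
$$

**Lemma 2.** *Suppose that $\tau_e/\tau_f\le Kx_e/x_f$ whenever the minus momentum of a leg $f$ is routed through $e$, and that $\alpha_e/\alpha_f\le Kx_e/x_f$ whenever its transverse momentum is. Let $0\le\rho_\gamma\le1$, with $\rho_\gamma=0$ if $r_\gamma>1$. Then, up to a fixed power of $K$,*
$$
\int d^L\omega\,d^{2L}k^\perp\Big|\prod_\gamma\partial_{\rho_\gamma}^{n_\gamma}I_a\Big|\lesssim Z_{\mathcal F}\prod_\gamma r_\gamma^{n_\gamma/2}\prod_{\text{mass lines}}\alpha_e^{1/2}. \tag{10}
$$

*Proof.* Use the circulations of the reduced graphs as integration variables, and let $\xi^0$ be their normalized values as in (8).

Let $e$ be an own line of $\gamma_1$. Let $f$ be a leg of exactly the members $\gamma_1\subset\dots\subset\gamma_l$ among those containing $\gamma_1$. The transverse momentum of $f$ enters $e$ with the factor $\rho_{\gamma_1}\cdots\rho_{\gamma_l}$, and its minus momentum with the square of this factor. By telescoping,
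$$
x_e/x_f\le r_{\gamma_1}\cdots r_{\gamma_l}.
$$
In terms of $u_\gamma=\rho_\gamma r_\gamma^{1/2}\in[0,1]$ we therefore have
$$
\xi=\xi^0+A(u)\xi+v(u).
$$
Here $A$ and $v$ are polynomials with coefficients $O(K)$, and $v$ contains the external momenta. The matrix $A$ is nilpotent, since it only passes momenta inward. Thus $1-A$ and its inverse are bounded by a power of $K$.

All $u$-derivatives of $\prod\Phi_e$ consequently decay rapidly in $\xi^0$. For each component, integrate over the momenta of the lines outside the appropriate minimal tree. This gives $(\tau_T/\prod\tau_e)(\alpha_T/\prod\alpha_e)$. Equation (10) follows from (8) and $\partial_\rho=r^{1/2}\partial_u$. ∎

By Taylor's formula, $1-T_\gamma$ gives a factor $r_\gamma^{(d+1)/2}$ if $r_\gamma\le1$. The operator $T_\gamma$ gives at most $r_\gamma^{d/2}$ if $r_\gamma\ge1$.

### D. Convergence at fixed plus momenta

Take $x=\tau$. The classification of forests in App. B gives
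$$
RI_a=\sum_{\mathcal S}(1-T_G)\prod_{\gamma\in\mathcal S\setminus G}(-T_\gamma)\prod_{C\in\mathcal S^\tau\setminus\mathcal S}(1-T_C)\,I_a . \tag{11}
$$
The forests $\mathcal S$ are *safe*, which implies $r_\gamma\ge1$ for all members other than $G$.

Lemma 2 applies with $K=2^{b_{\max}}$, and $Z$ equals $W(\tau)$ up to a power of $K$. By Lemma 1, the factors of the safe members cancel. Every proper cluster, and $G$, retains a factor no larger than $r^{1/2}$.

At every level $s<a_{\max}$ one of these clusters is present. Indeed, take an own line of some $\gamma$ with $a_e>s$. If its cluster is neither proper nor $G$, all own lines of $\gamma$ lie above $s$. Since $\gamma$ is safe, an own line of its parent does too, and we repeat the argument there. It follows that, for some $N$,
$$
\int d^L\omega\,d^{2L}k^\perp|RI_a|\lesssim2^{Nb_{\max}-a_{\max}/2}. \tag{12}
$$
The sum over $a$ converges. This proves the integrability in (a).

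### E. Time-ordered diagrams and FILs

We may now integrate over the energies first. This assigns a time to each vertex of each reduced graph, and the orderings of these times are the time-ordered diagrams.

A sliced line spans a strictly positive time in the direction of its plus momentum. A term therefore vanishes if a reduced graph contains a directed loop. This happens whenever the flow in $G$ is not acyclic. It also happens whenever a member is not full, since contracting that member produces a line with equal end points.

For free lines, the sum over $a_e\le n$ is the usual LF propagator with a smooth cutoff at short times. The factor $k^-$ on a bb line differentiates this cutoff, and as $n\to\infty$ this produces the instantaneous term.

No two bb lines of a reduced graph meet. The limit thus follows the ordinary LF rules unless a second line joins the end points of a bb line. That case is the FIL. Its two vertices together have only two legs, so they make up all of $G/\mathcal F$, and $G$ is a self energy. The second line is a boson or gg line at zero time, and both vertices have $d=0$. The FIL is therefore independent of $q^-$ and $q^\perp$, and $1-T_G$ removes it. For dressed lines the same short-time limit, which exists by (12), defines the time-ordered rules. This completes (a).

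## IV. Longitudinal divergences

The bound (12) grows as a plus momentum tends to zero. We now derive one that decreases. From here on the flow is acyclic and all members are full.

In (11), multiply out the factors $1-T_C$ with $d(C)=0$, and integrate over the minus and transverse momenta. Each resulting term $X$ is specified by a forest $\mathcal F_0$ and carries factors $1-T_C$ for the set $\mathcal D$ of proper $\tau$-clusters of twist 3. Multiplying these out as well gives
$$
X=\sum_{\mathcal F_0\subseteq\mathcal F\subseteq\mathcal F_0\cup\mathcal D}X_{\mathcal F}.
$$
The factor $1-T_G$ is kept in every term.

For such an $\mathcal F$ define
$$
\Lambda(x)=\prod_{\gamma\in\mathcal F^x,\ d(\gamma)>0}r_\gamma^{d(\gamma)/2},\qquad\sigma(x)=\sum_{\gamma\in\mathcal F^x,\ d(\gamma)<0}\log_2\frac1{r_\gamma}.
$$
Thus $\sigma$ adds up the lengths of the level intervals on which clusters of twist at least 5 exist. Lemma 1 gives
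$$
W_{\mathcal F}(x)\Lambda(x)\le2^{-\sigma(x)/2}. \tag{13}
$$
A *bridge* is a line whose removal disconnects a graph. Let $\beta$ be the greatest length of an interval of levels on which one bb line is a bridge of its $\tau$-cluster.

### A. A bound in terms of times

For every $\mathcal F$ in the sum we claim
$$
|X|\lesssim Z_{\mathcal F}\Lambda(\tau). \tag{14}
$$

The integrated quantity $X$ does not depend on the routing, so we may choose the transverse routing freely. Nothing is routed through proper members of twist 4, because they have $\rho=0$ and are not differentiated.

A proper subgraph of twist 3 has three legs. The two with the smaller plus momenta flow in the same direction. Any cut separating one of them, $f$, from the largest leg thus carries a plus momentum of at least $|k_f^+|$. Hence $f$ is joined to the largest leg by a path on which $\kappa_e\ge{\rm const}\cdot\kappa_f$. We route $k_f^\perp$ along this path. Similarly, by the condition on the $q^+$, the legs of $G$ are joined by paths with $\kappa_e\ge{\rm const}$.

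On these paths $\alpha_e/\alpha_f\le{\rm const}\cdot\tau_e/\tau_f$. Lemma 2 now applies with a constant $K$, and gives (14) for $\mathcal F=\mathcal F_0\cup\mathcal D$.

The quantities $\Lambda(\tau)$ and $\tau_T$ are the same for all $\mathcal F$ in the sum. The remaining factor $\alpha_T/\prod\alpha_e$ is comparable to the Gaussian integral $\int\exp(-\sum\alpha_ek_e^{\perp2})$, taken with $\rho=0$ on $\mathcal F$ and $\rho=1$ on the rest of $\mathcal D$. These integrals are comparable to one another, because $1-A$ and its inverse are bounded. This proves (14).

### B. A bound in terms of Schwinger parameters

Next we claim
$$
|X_{\mathcal F}|\lesssim Z_{\mathcal F}\Lambda(\alpha)\,2^{-\beta}. \tag{15}
$$

Proper members have $d\le1$, so their external minus momenta are simply set to zero. For each proper $\alpha$-cluster of twist 3, introduce a parameter $\rho$ that acts on transverse momenta only. The only minus momenta still routed are those of $G$, and $\tau_e\le\alpha_e$. The proof of Lemma 2 therefore applies with $x=\alpha$ and a constant $K$. The operator $1-T_G$ supplies the factor required for $G$.

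The other factors come from parity. The number of gb lines in $\gamma$ equals $t(\gamma)$ modulo 2. After integration, the amplitude of $\gamma$ is even or odd in its transverse leg momenta, according to its number of factors $k^\perp$. Call $\gamma$ mass-even or mass-odd according to its number of mass lines. There are three cases for $\gamma\ne G$.

1. *A mass-odd member of twist 4* vanishes at $\rho_\gamma=0$. Then $X_{\mathcal F}=0$, so we may exclude such members.
2. *A mass-even $\gamma$ of twist 3* also vanishes at $\rho_\gamma=0$. A member then contributes only its first derivative, and a cluster contributes $\int_0^1d\rho_\gamma\,\partial_{\rho_\gamma}$. Both give $r_\gamma^{1/2}$.
3. *A mass-odd $\gamma$ of twist 3* is even in $\rho_\gamma$, so no derivative occurs. In the forest enlarged by the clusters of twist 3, it has an own mass line or a mass-odd child of twist 3.

In the third case choose one such line or child for each $\gamma$. This divides these subgraphs into disjoint chains, each ending in a different mass line $e$. Telescoping along a chain gives $\alpha_e\le\prod r_\gamma$. The last product in (10) thus supplies the remaining factors of $\Lambda(\alpha)$.

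Finally, suppose that a bb line $e$ is a bridge of its $\tau$-cluster for $s_1<s<a_e$. If it is a bridge of the whole reduced graph of a proper member, then $\omega_e=0$ and $X_{\mathcal F}=0$. Otherwise energy conservation expresses $\omega_e$ through lines with $a_f\le s_1$ and the external energies. We may then replace $N_e=2^{a_e}$ by $2^{s_1}$. This gains $2^{-\beta}$ and proves (15).

### C. The product of the bounds

Let $V$ be the volume of the set of acyclic flows with given $b$, and let $\kappa_v$ be the largest $\kappa_e$ at the vertex $v$. Following the largest outgoing momentum joins $v$ to an external leg by a path with $\kappa_e\ge{\rm const}\cdot\kappa_v$. The external legs are joined by paths with $\kappa_e\ge{\rm const}$. A spanning tree maximizing $\prod\kappa_e$ therefore has weight at least ${\rm const}\cdot\prod_v\kappa_v$. Using the other lines as coordinates, we get
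$$
V\lesssim\prod_e\kappa_e\Big/\prod_v\kappa_v .
$$

Substitution of $\alpha_e=\tau_e/\kappa_e$ now gives the central inequality
$$
V^2Z_{\mathcal F}^2\lesssim W_{\mathcal F}(\tau)\,W_{\mathcal F}(\alpha)\,B,\qquad B=\prod_v\ \prod_{\text{ends }e\text{ at }v}(\kappa_e/\kappa_v)^{p}\le1. \tag{16}
$$
Here $p=\frac12,\frac32,0$ for a boson, good or bad end. To check it, divide $V^2Z^2$ by $W(\tau)W(\alpha)$. Boson, gg, gb and bb lines leave $\kappa_e,\ \kappa_e^3,\ \kappa_e^{3/2}$ and $1$. Each vertex leaves $\kappa_v^{-2}$, and the $p$ at a vertex add up to 2.

Choose the $\mathcal F$ with the largest $|X_{\mathcal F}|$ and multiply (14) by (15). With (13) and (16) we obtain
$$
(V|X|)^2\lesssim B\,2^{-\sigma(\tau)/2-\sigma(\alpha)/2-\beta}. \tag{17}
$$

### D. Small plus momenta

It remains to show that a small plus momentum always makes some factor in (17) small.

**Lemma 3.** *There are constants $\delta_0>0$ and $C$ such that, whenever $X_{\mathcal F}\ne0$,*
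$$
\log_2(1/B)+\sigma(\tau)+\sigma(\alpha)+\beta\ge\delta_0b_{\max}-C .
$$

*Proof.* We first remove the forest. Choose $H>a_{\max}$, and add $H$ to both $a_e$ and $c_e$ once for each proper member containing $e$. With these scales, the clusters of the uncontracted graph $G$ are the former clusters and the members themselves. Proper members have twist at most 4 and no bb bridge. Thus $b$, $\sigma$ and $\beta$ are unchanged, and we may assume $\mathcal F=\{G\}$.

Let $G$ have $E$ lines. Fix a large constant $Q$, and assume that $b_{\max}$ is large. One of the intervals
$$
(Q^{-j-1}b_{\max},\,Q^{-j}b_{\max}),\qquad0\le j\le E,
$$
contains no $b_e$. Write it as $(J/Q,J)$. A line is *soft* if $b_e\ge J$, and *hard* otherwise. External lines are hard. A vertex is hard if it meets a hard line, and soft otherwise.

If a soft line has a boson or good end at a hard vertex, then $\log_2(1/B)\ge(J-J/Q)/2$ and we are done. Assume therefore that all soft ends at hard vertices are bad. Each hard vertex then has at most one soft end.

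Replace $a_e$ by $c_e$ on the hard lines. This changes $\sigma(\tau)+\beta$ by $O(J/Q)$. At each level $s$, the $\tau$-clusters and $\alpha$-clusters now contain the same hard lines. These lines divide the hard vertices into *hard components*, which may be single vertices.

Every hard component has at least two hard legs. To see this, follow the largest plus momentum forward, and also backward, from one of its vertices. Each step loses at most a factor 3, so the path stays hard. Since the flow is acyclic, it must leave the component in both directions.

*Case 1: there is a soft vertex.* Let $S$ be a maximal connected set of soft vertices. It has at least three legs, which end on distinct hard vertices. A *passage* is a path that enters $S$ by one leg, stays in $S$, and leaves by another. Let $s_0\ge J$ be the maximum, over passages, of the smallest $a_e$ on the passage. For $s_0-J<s<s_0$, some $\tau$-cluster contains a passage, but no $\alpha$-cluster does.

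Suppose that at such a level the legs of $S$ end on different hard components. The $\tau$-cluster with the passage contains two of these components, and so has four hard legs. Either it also has a soft leg, or it contains all of $S$ with its legs and hence a third hard component. Its twist is at least 5.

Suppose instead that two legs $e_1,e_2$ of $S$ end on the same hard component, and consider the $\alpha$-cluster of that component. If $e_i$ is not in the cluster, it is a leg of twist 2. If it is, let $S_i$ be the set of vertices reached from $e_i$ inside $S$ along lines of the cluster. The set $S_i$ has at least two legs besides $e_i$. They are legs of the cluster, because the cluster contains no passage. For the same reason $S_1$ and $S_2$ are disjoint. With the two hard legs, the twist is at least 6.

Hence $\sigma(\tau)+\sigma(\alpha)\ge J$.

*Case 2: all vertices are hard.* Then every soft line is a bb line. Take one, $e$, and a level $s$ in $(c_e,a_e)$. This interval has length at least $J$. Let $D$ be the hard component at one end of $e$.

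Suppose that $e$ is not a bridge of its $\tau$-cluster. Then either both ends of $e$ lie in $D$, or another soft line joins $D$ to a different hard component. The $\alpha$-cluster containing $D$ has two hard legs and the bad leg $e$. In addition it has a second bad leg or a second hard component. Its twist is at least 6. Hence $\sigma(\alpha)+\beta\ge J$.

For large $Q$ the error $O(J/Q)$ is below $J/2$. Since $J\ge Q^{-E}b_{\max}$, the lemma follows. ∎

### E. Convergence

Let $F_a$ be the integral of $RI_a$ over the minus and transverse momenta. Equations (12) and (17) and Lemma 3 give, for some $\delta_1>0$,
$$
\int_{\text{given }b}d^Lk^+|F_a|\lesssim\min\big(2^{-\delta_1b_{\max}},\ 2^{Nb_{\max}-a_{\max}/2}\big)\le2^{-\delta_1b_{\max}/2-\theta a_{\max}/2}. \tag{18}
$$
The last step is the geometric mean with weight $\theta=\delta_1/[2(N+\delta_1)]$ on the second bound. Choose $\eta<\theta/4$. The sum over $a$ and $b$ then converges, and its part with $2^{-b_{\max}}<2\varepsilon$ is bounded by a positive power of $\varepsilon$. This proves (b).

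## V. Equivalence

Absolute convergence does not yet exclude a term such as $\delta(k^+)$ in the covariant amplitude. To compare the two amplitudes, we temporarily multiply each $w_e$ by a smooth cutoff, so that it has compact support in $(0,\infty)$. This preserves covariance.

### A. Covariant calculation

The regulated amplitudes are entire functions of the momenta. Consider a component with $n_\phi$ boson legs, $n_g$ good legs and $n_b$ bad legs. By boost invariance, its Taylor series contains a monomial of degrees $n_+,n_\perp,n_-$ in $q^+,q^\perp,q^-$ only if $n_--n_+=(n_g-n_b)/2$. For these monomials,
$$
n_\perp+2n_-\le4-n_\phi-n_g-2n_b\iff n_++n_\perp+n_-\le4-n_\phi-\tfrac32(n_g+n_b). \tag{19}
$$
The left side defines $T_\gamma$, and the right side defines the BPHZ operator. The two therefore agree on covariant amplitudes. Working outward from the smallest subgraphs, we find that covariant Gaussian integration of (5) gives the regulated BPHZ amplitude.

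Forests with a member that is not full contribute zero here too. Their outer reduced graph is a momentum-independent tadpole, which $1-T_G$ removes.

### B. Absence of zero modes

Fix a forest of full 1PI subgraphs. In this subsection $\alpha_e$ denotes the Schwinger parameter itself. We apply $1-T_G$ at the end, which is allowed because the estimates are locally uniform in complex $q^-$ and $q^\perp$.

The transverse integrations give a smooth function of the $\alpha_e$. The longitudinal integrand is a polynomial times $\exp(2\sum\alpha_ek_e^+k_e^-)$. Integration over $\omega$ gives delta functions, and derivatives of them, which impose
$$
\sum_{e\in\text{loop}}\pm\alpha_ek_e^+=0
$$
on every loop of every reduced graph. Thus $k_e^+$ equals the current $K_e(\alpha)$ in a network with resistances $\alpha_e$.

On polynomials this prescription agrees with covariant Gaussian integration. Both annihilate total derivatives, and both have the normalization $\pi^L/U$, where $U$ is the determinant of the loop quadratic form. These two properties determine Wick's rule.

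On each line insert the partition
$$
1=\sum_{b<n}\chi(2^b|k^+|)+\chi_0(2^nk^+),
$$
where $\chi_0$ is smooth with compact support. Assign $b_e=n$ to the last term. The terms with all $b_e<n$ add up to the LF integral with a smooth cutoff on the plus momenta. We show that each of the remaining terms is $O(2^{-n/2})$.

*Change of variables.* No part of a reduced graph without external legs can hang on a single vertex. It would take up at least three legs of that vertex, and the two together would have at most one leg. It follows that every line lies on a simple path between two vertices with external legs. It also follows that no proper partial sum of the plus momenta at a vertex vanishes identically on the space of flows.

Extend such a path to a spanning tree and let all other resistances grow. The current in the line tends to a nonzero partial sum of the leg momenta. Being rational in $\alpha$, it is nonzero almost everywhere. Where all currents are nonzero, the $\alpha_e$ can be exchanged for the loop currents and the vertex times, with
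$$
\prod_e d\alpha_e={\rm const}\cdot U\,\frac{d^Lk^+\prod_v dx_v^+}{\prod_e|k_e^+|}. \tag{20}
$$
One time is held fixed in each reduced graph. We apply this first to $G/\mathcal F$. The partial sums at its vertices are then nonzero almost everywhere, so we can continue inward.

*Volume.* At level $s$, call a line soft if $b_e>s$. We disregard the levels within a bounded distance of 0 or of some $b_e$, which costs only a constant. As in Lemma 3, a subgraph containing a hard vertex then has two hard legs.

Since the $\alpha_e$ lie in a compact set, a line spans a time of order $\kappa_e$. By (20) and the bound on $V$, the $\alpha$-volume with given $b$ is $O(\kappa_T/\prod_v\kappa_v)$.

Consider the connected components $Y$ of soft lines in those reduced graphs that have a hard vertex. Let $h(Y)$ be the number of hard vertices of $Y$. The exponent of $\kappa_T$ counts the soft lines of a spanning forest, and that of $\prod\kappa_v$ counts the soft vertices. An entirely soft member gives $-1$ in its own reduced graph and $+1$ as a vertex of its parent. The volume is therefore bounded by
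$$
{\rm const}\cdot2^{-\int ds\sum_Y[h(Y)-1]}. \tag{21}
$$

In an outermost reduced graph with soft lines, all external legs are hard. There the soft vertices of $Y$, if any, have at least three legs, while a hard vertex takes at most two soft ends. So $h(Y)\ge2$ in that graph. In particular, subdividing the region $|k^+|=O(2^{-n})$ into further dyadic pieces gives a convergent sum, and (21) holds with the integral stopped at $n$.

*Numerators.* A gg line gives $2^{-b_e}$. A factor $k_f^-$ costs at most $2^{b_f}$. For $b_f<n$ this follows by writing it as $(2k_f^+)^{-1}\partial/\partial\alpha_f$ acting on the exponential, and integrating by parts. For $b_f=n$ it becomes a derivative with respect to the plus momenta, which costs at most $2^n$.

In each reduced graph choose a spanning tree of softest lines, and express the energies of the tree lines through the other energies. A bb line then incurs its cost only at those levels at which it is soft and is not a bridge of its component $Y$.

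*Counting.* Let $j(Y)\le h(Y)$ be the number of ends of lines of $Y$ that are bad and lie at hard vertices of $G$. A soft vertex of $G$ has as many good as bad ends. The number of soft bb lines thus exceeds the number of soft gg lines by at most $\frac12\sum_Yj(Y)$. At each level the total exponent of $\frac12$ is at least
$$
\sum_Y\Big[h(Y)-1-\tfrac12j(Y)+\#\{\text{bb bridges of }Y\}\Big]. \tag{22}
$$

A bracket could be negative only for $h=j=1$. But a hard vertex with a soft bad leg has no other soft leg. That leg would then be a bridge of a 1PI reduced graph, which is impossible.

In the outermost graph considered above we have $h\ge2$, so the bracket is at least $\frac12$ unless $h=j=2$. In that case $Y$ has only two ends on hard vertices, and hence no soft vertices. It is a single bb line, which is a bridge of $Y$, and the bracket equals 1.

Thus (22) is at least $\frac12$ at the levels below $n$. Each term with some $b_e=n$ is $O(2^{-n/2})$, and there are $O(n^E)$ such terms.

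### C. Removal of the cutoffs

Let $n\to\infty$ and sum over the forests. By (b), the LF side tends to $\int d^Lk^+F$. This proves (c) for the regulated lines.

Now remove the cutoffs on the $w_e$. They can be chosen so that (3), and hence (18), holds uniformly. Each term with fixed $a$ and $b$ eventually becomes independent of them, so the LF side converges by dominated convergence.

On the covariant side we use the BPHZ theorem in parametric form [10]. For massive lines, the subtracted Schwinger integrand is absolutely integrable, even after multiplication by $\prod\alpha_e^{-\eta}$ with small $\eta>0$. This holds at our momenta, since every sum $q$ of external momenta has ${\rm Re}\,q^2\le0$. Dominated convergence applies again, and (c) is proved. ∎

The estimates on the acyclic region survive if the $q^-$ have small real parts. The additional factors $\exp(C|{\rm Re}\,q^-|\tau_e)$ are absorbed by the exponential decay in (3). Parts (b) and (c) therefore also hold on an open set of real Minkowski momenta.

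## VI. Conclusions

The one-loop equivalence of Ref. [6] extends to every 1PI diagram of the massive Yukawa model, including those with nested and overlapping divergences. Special cases are the two triangles, treated numerically in Ref. [7], and the fermion box, omitted there.

The subtracted LF integrals need no regulator, no principal value and no added zero-mode term. If a cutoff $|k^+|>\varepsilon$ is nevertheless imposed on the lines of a skeleton, its effect vanishes like a power of $\varepsilon$, whatever the shape of the cutoff.

The theorem concerns the sum of the time orderings of a diagram, and does not claim that each ordering is finite. Amplitudes at other physical momenta follow by analytic continuation. We have not tried to optimize the exponent in (6). The proof uses nonzero masses and the fact that every leg has twist at least 1, so gauge theories require further work.

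## Appendix A: Types of divergences

Table I lists the subgraphs with $d\ge0$. The last two are superficially convergent in the covariant theory. Their subtraction terms enter at fixed plus momenta, but by Eq. (19) they vanish on the covariant amplitude. They introduce no new parameter.

TABLE I. Degree of subtraction.

| Legs | $\phi\phi$ | $\phi^3$ | $\phi^4$ | gg | gb | bb | gg$\phi$ | gb$\phi$ | gg$\phi\phi$ | gggg |
|---|---|---|---|---|---|---|---|---|---|---|
| $d$ | 2 | 1 | 0 | 2 | 1 | 0 | 1 | 0 | 0 | 0 |

## Appendix B: Forests

### 1. Reducible subgraphs

Let $\gamma$ be connected, with $d(\gamma)\ge0$ and a bridge $e$. Each side of $e$ has at least three legs. Hence each has exactly two legs besides $e$, all of twist 1, and $d(\gamma)=0$. The operator $T_\gamma$ sets the minus and transverse momenta of these legs, and of $e$, to zero.

By induction, smaller reducible subgraphs have no counterterms. The sum over forests inside $\gamma$ therefore factorizes into $e$ and the fully subtracted integrands of the two sides. If a side contains lines, it has $d\ge0$, and its subtracted integrand vanishes at the subtraction point. If both sides are single vertices, $e$ is a bb line and its numerator vanishes. In either case the counterterm of $\gamma$ is zero, so admitting $\gamma$ does not change (5).

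### 2. Classification

We follow Ref. [12]. Order the lines by increasing $\tau_e$, with ties broken arbitrarily. Ties only produce additional clusters with $r=1$, which affect no estimate. A proper member is *dangerous* if all its own lines precede all own lines of its parent that touch it. Otherwise it is *safe*.

Remove a dangerous member $\gamma$. The last own line of its parent is unchanged. So is the first line that touches a given child of $\gamma$ from the surrounding reduced graph. No other member therefore changes its status or its value of $r$.

Every forest is thus uniquely a safe forest $\mathcal S$ together with some dangerous members. The possible dangerous members are precisely the proper clusters of $\mathcal S$ with $d\ge0$. They are mutually compatible, so any subset of them can occur. Summing over the subsets gives (11).

## Appendix C: Dressed lines

Write the covariant renormalized self energies as $k_\mu\gamma^\mu F_1+mF_2$ and $k^2F_3$. We use their standard properties in a massive theory [14,15]. The $F_i$ are analytic in $k^2$ away from a cut starting at a positive threshold. In closed sectors avoiding the cut they grow at most like a power of $\log|k^2|$.

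Put $z=-k^2$. Each scalar coefficient $D(z)$ of a chain of such insertions is then analytic in $|\arg(z+2m_0^2)|\le3\pi/4$, for some $m_0>0$. In this sector it is $O((1+|z|)^{-1+\eta})$ for every $\eta>0$. Define
$$
w(\alpha)=\frac1{2\pi i}\int dz\,e^{\alpha z}D(z),
$$
with the contour along the boundary of the sector. Cauchy's formula gives the representation (3). Differentiating under the integral and rescaling $z$ by $1/\alpha$ gives the bounds stated there.
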